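\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\vei}{\ve^{-1}}
\newcommand{\Const}{C_{\#}}
\newcommand{\const}{c_{\#}}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BV}{\mathrm{BV}}

\title[Mixing for mostly expanding fast-slow systems]{A Short Proof of Exponential Mixing\\ for Mostly Expanding Fast-Slow Systems}
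\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
De Simoi, Fernando and Fleming-V\'azquez proved that a mostly expanding fast-slow map of $\bT^2$ with one sink has a unique physical measure, which is absolutely continuous and mixes at rate at least $c\,\ve/\log\vei$. We give a short proof that uses no centre manifolds, no large deviation principle and no local limit theorem. Its main tool is a bound on second differences of the logarithm of the Jacobian. The proof also gives the rate $c\,\ve$ with a prefactor polynomial in $\vei$, as those authors predicted.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

In a fast-slow system, a chaotic variable drives a second variable that moves by only $\cO(\ve)$ at each step. Averaging describes the slow variable over times of order $\vei$. Physical measures and rates of mixing depend on arbitrarily long times, and their behaviour as $\ve\to0$ is much harder to determine.

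There is a general theory of partially hyperbolic maps whose centre is mostly contracting~\cite{Dol00} or mostly expanding~\cite{ABV,ALP,Gou}, and there is a transfer operator approach which covers fast-slow maps~\cite{CL} (see~\cite{CF} for a recent development). These works do not say how the rate of mixing depends on $\ve$. For the model~\eqref{eq:map} below with one sink, De Simoi and Liverani~\cite{DL16} obtained a rate of order $\ve/\log\vei$ when the centre is mostly contracting. De Simoi, Fernando and Fleming-V\'azquez~\cite{DFF} then reached the same rate when it is mostly expanding. Their proof couples measures carried by thin rectangles bounded by centre manifolds. It depends on the large deviation principle and the local central limit theorem of~\cite{DL18}.

We give here a different proof of the theorem of~\cite{DFF}. The only dynamical results it imports are two classical facts about expanding maps of the circle, stated in Section~\ref{sec:conventions}.

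\subsection{A first version of the result}
Let $\bT=\bR/\bZ$ and consider the maps of $\bT^2$
\begin{equation}\label{eq:map}
F_\ve(x,\theta)=\big(f(x,\theta)+\ve g(x,\theta),\ \theta+\ve\omega(x,\theta)\big),
\end{equation}
where $f\in\cC^4(\bT^2,\bT)$, $g,\omega\in\cC^4(\bT^2,\bR)$ and $\min\partial_xf>\lambda>1$. Each $f_\theta=f(\cdot,\theta)$ has a unique invariant probability density $\rho_\theta$. For a function $A$ on $\bT^2$ we write
\[
\bar A(\theta)=\int_\bT A(x,\theta)\rho_\theta(x)\,dx .
\]
The averaged motion is $\dot\theta=\bar\omega(\theta)$. Let $\Omega_1$ be the open set of those $\omega$ for which $\bar\omega$ has exactly two zeros, a sink $\theta_-$ with $\bar\omega'(\theta_-)<0$ and a source $\theta_+$ with $\bar\omega'(\theta_+)>0$. The \emph{basin} of an invariant probability $\nu$ is the set of points whose empirical measures converge to $\nu$, and $\nu$ is \emph{physical} if its basin has positive Lebesgue measure.

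\begin{mthm}[\cite{DFF}]
Let $g=0$ and $\lambda\ge2$. For every $\omega$ in a $\cC^4$-open and dense subset $\Omega_1^*$ of $\Omega_1$ there are $C_1,C_2>0$ with the following property. For all small $\ve>0$ the map $F_\ve$ has exactly one physical measure $\nu_\ve$, this measure is absolutely continuous, and for all $A,B\in\cC^2(\bT^2)$ and $n\ge0$
\begin{equation}\label{eq:first}
|\Leb(A\cdot B\circ F_\ve^n)-\Leb(A)\nu_\ve(B)|\le C_1\|A\|_{\cC^2}\|B\|_{\cC^2}\,e^{-C_2\ve n/\log\vei}.
\end{equation}
\end{mthm}

\subsection{The precise statement}
The centre direction of $F_0$ is spanned by $(s_*,1)$, where
\[
s_*=-\sum_{k\ge0}\frac{\partial_\theta f\circ F_0^k}{\prod_{j=0}^{k}\partial_xf\circ F_0^j}.
\]
The series converges uniformly, so $s_*$ is continuous, and
\begin{equation}\label{eq:slope}
s_*\circ F_0=s_*\,\partial_xf+\partial_\theta f .
\end{equation}
Put $\psi_*=\partial_\theta\omega+s_*\partial_x\omega$. For $\omega\in\Omega_1$, the system is \emph{mostly expanding} if $\bar\psi_*(\theta_-)>0$ and \emph{mostly contracting} if $\bar\psi_*(\theta_-)<0$. Call $\omega$ \emph{degenerate at $\theta$} if $\omega(\cdot,\theta)=\beta-\beta\circ f_\theta+c$ for some continuous function $\beta$ and some constant $c$.

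\begin{thm}\label{thm:main}
Let $\omega\in\Omega_1$. Suppose that the system is mostly expanding and that $\omega$ is not degenerate at $\theta_+$. Then there are $C_1,C_2,C_3>0$ such that, for all small $\ve>0$, the map $F_\ve$ has exactly one physical measure $\nu_\ve$. It is absolutely continuous and its basin has full Lebesgue measure. For all Lipschitz $A$, all $B\in L^\infty(\Leb)$ and all $n\ge0$,
\begin{multline}\label{eq:decay}
|\Leb(A\cdot B\circ F_\ve^n)-\Leb(A)\nu_\ve(B)|\\
\le C_1\|A\|_{\Lip}\|B\|_{L^\infty}\min\big\{e^{-C_2\ve n/\log\vei},\ \ve^{-C_3}e^{-C_2\ve n}\big\}.
\end{multline}
\end{thm}

With the first term in the minimum, this contains the precise form of the main result of~\cite[Section~1.2]{DFF}. The bound given by the second term was proposed in the concluding section of that paper.

Let $\Omega_1^*$ consist of the $\omega\in\Omega_1$ that are nowhere degenerate and have $\bar\psi_*(\theta_-)\neq0$. The Main Theorem follows from Theorem~\ref{thm:main} exactly as it does in~\cite{DFF}, where the mostly contracting case is quoted from earlier work. Namely, if $g=0$, $\lambda\ge2$, $\omega\in\Omega_1^*$ and $\bar\psi_*(\theta_-)<0$, then for small $\ve$ there is a unique physical measure and~\eqref{eq:first} holds~\cite[Main Theorem]{DL16}, and this measure is absolutely continuous~\cite[Theorem~3.3]{CL}.\footnote{We take these statements in the form in which~\cite{DFF} applies them; the second is formulated in~\cite{CL} under a bound on $\|\partial_\theta f\|_\infty$. We do not reprove them, and they play no part in the proof of Theorem~\ref{thm:main}.}

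\subsection{Comments on the assumptions}
It is assumed in~\cite{DFF} that, for every $\theta$, no nontrivial linear combination of $\omega(\cdot,\theta)$ and $\psi_*(\cdot,\theta)$ is cohomologous to a constant. Theorem~\ref{thm:main} needs this only for $\omega$, and only at the source.

\begin{rmk}
The set $\Omega_1^*$ is open, by fact (E2) below and the continuity of $\bar\psi_*(\theta_-)$ in $\omega$. To see that it is dense, follow three distinct periodic orbits of $f_\theta$ as $\theta$ runs over a short closed interval. Subtracting the average of $\omega$ on the first orbit from its averages on the other two gives a $\cC^1$ curve in $\bR^2$, which passes through the origin wherever $\omega$ is degenerate. Adding small constants to $\omega$ near the last two orbits translates this curve, and almost every translate misses the origin. Finitely many intervals cover $\bT$, so nowhere degenerate $\omega$ are dense. Finally, if $\chi(\theta_-)=0$ and $\chi'(\theta_-)=1$, adding a small multiple $c\chi(\theta)$ to $\omega$ does not affect degeneracy or $\theta_-$, and it adds $c$ to $\bar\psi_*(\theta_-)$.
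\end{rmk}

\subsection{Comments on the proof}
The density at time $n$ is a sum, over the inverse branches of $F_\ve^n$, of the initial density divided by the Jacobian. Move the endpoint vertically by $\delta$. Since the centre is mostly expanding, a typical backward orbit is displaced by about $\delta$ for about $\vei$ steps, after which the displacement dies out. The first difference of the logarithm of the Jacobian can thus be as large as $\delta/\ve$, and a better bound would require cancellations. Its \emph{second} difference is $\cO(\delta^2/\ve)$, and this needs no cancellation at all.

By the Cauchy--Schwarz inequality, a lower bound on the second difference of a logarithm survives summation over the branches. The density is therefore regular at the scale $\sqrt\ve$. This is also the scale at which it concentrates around the sink, so any two such densities overlap substantially. We never have to match mass at the scale $\ve$, which is the task of the local limit theorem in~\cite{DFF}.

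Several ingredients are borrowed. That sums of log-convex functions are log-convex is classical; Eldan and Lee~\cite{EL} use it to bound the logarithmic Hessian of the heat semigroup from below, a bound in the spirit of Li and Yau~\cite{LY}. Standard pairs and the freezing of the slow variable come from Dolgopyat~\cite{Dol00,Dol05}; see also~\cite{DL15}. Combining a Lyapunov function with an overlap estimate is Harris' scheme~\cite{HM}, and controlling only a small moment of the regularity is an idea of~\cite{DFF}. Our last step is a renewal argument, as in~\cite{You}, based on a decomposition into scales familiar from real interpolation.

\subsection{Plan of the paper}
Section~\ref{sec:hyp} contains the estimates along single orbits, including the second difference bound. Section~\ref{sec:pairs} computes two moments of the slow motion. Section~\ref{sec:avg} uses them, with an explicit Lyapunov function, to control the position of $\theta$ and the expansion along the centre. Section~\ref{sec:coupling} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:concl} makes some final remarks.

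\subsection{Conventions and two classical facts}\label{sec:conventions}
The hypotheses of Theorem~\ref{thm:main} are in force from now on, and $\ve$ is small. The symbols $\Const,\const$ denote positive constants that may change at each occurrence. These, the named constants, the terms $\cO(\cdot)$ and $o(\cdot)$ (taken as $\ve\to0$), and the smallness required of $\ve$ are all uniform in time, in the initial point or density, and in the parameter $M$ introduced below. No constant depends on $\ve$.

We write $F$ both for $F_\ve$ and for its lift, which is a diffeomorphism of $\bR^2$. We set $p_k=(x_k,\theta_k)=F^kp$ and $J_n=\det dF^n>0$. The transfer operator
\[
\cL^nh(q)=\sum_{p\in\bT^2:\,F^np=q}\frac{h(p)}{J_n(p)}
\]
does not increase the $L^1$ norm $\|\cdot\|_1$. For $v=(a,b)\in\bR^2$ we put
\[
|v|=|a|+|b|,\qquad |v|_\ve=|a|+|b|/\sqrt\ve .
\]
The norm $\|A\|_{\Lip}$ is the sum of $\|A\|_\infty$ and the Lipschitz constant of $A$.

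Let $L_\theta$ be the transfer operator of $f_\theta$. We use the following facts; see~\cite{Bal,KL,GL} for the first and~\cite{PP} for the coboundary criterion in the second.
\begin{enumerate}[label=(E\arabic*)]
\item There is $\tau\in(0,1)$ such that $\|L_\theta^ju-\rho_\theta\int u\|_{\BV}\le\Const\tau^j\|u\|_{\BV}$ for all $\theta$, $j\geq0$ and $u\in\BV(\bT)$. The map $\theta\mapsto\rho_\theta\in L^1$ is $\cC^1$.
\item With $\hat\omega_\theta=\omega(\cdot,\theta)-\bar\omega(\theta)$, the variance
\[
\sigma^2(\theta)=\int\hat\omega_\theta^2\rho_\theta+2\sum_{j\ge1}\int\hat\omega_\theta\cdot\hat\omega_\theta\circ f_\theta^j\,\rho_\theta
\]
is nonnegative and continuous in $(\theta,\omega)$. It vanishes exactly when $\omega$ is degenerate at $\theta$.
\end{enumerate}

\section{Hyperbolicity}\label{sec:hyp}

\subsection{The unstable direction}
We start with the usual distortion bound for images of horizontal lines.

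\begin{lem}\label{lem:unstable}
Fix $\theta_0$, regard $p_k$ as a function of $x_0\in\bR$, and denote derivatives in $x_0$ by primes. For all $k\ge0$,
\[
\frac{x_{k+1}'}{x_k'}=\partial_xf(p_k)+\cO(\ve)\ge\lambda,\qquad
\Big|\frac{d\theta_k}{dx_k}\Big|\le\Const\ve,\qquad
\Big|\frac{d\log x_k'}{dx_k}\Big|\le\Const .
\]
\end{lem}
\begin{proof}
Let $\tilde f=f+\ve g$ and $u_k=\theta_k'/x_k'$. Then $x_{k+1}'/x_k'=\partial_x\tilde f(p_k)+u_k\partial_\theta\tilde f(p_k)$ and $u_{k+1}=\Psi(p_k,u_k)$, where
\[
\Psi(p,u)=\frac{\ve\partial_x\omega(p)+(1+\ve\partial_\theta\omega(p))u}{\partial_x\tilde f(p)+u\,\partial_\theta\tilde f(p)} .
\]
For $|u|\le\sqrt\ve$ the denominator exceeds $\lambda$, and we have $|\partial_u\Psi|\le\lambda^{-1}$, $|\partial_p\Psi|\le\Const$ and $|\Psi(p,0)|\le\Const\ve$. Since $u_0=0$, induction gives $|u_k|\le\Const\ve$, and hence the first two claims. Moreover $|du_{k+1}/dx_{k+1}|\le\lambda^{-1}(|du_k/dx_k|+\Const)$, so these derivatives stay bounded. Thus $\log(x_{j+1}'/x_j')$ has bounded derivative in $x_j$, and derivative $\cO(\lambda^{-(k-j)})$ in $x_k$ for $k>j$. Summing over $j<k$ gives the last claim.
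\end{proof}

\subsection{The centre direction}
As $\psi_*$ is continuous and $\bar\psi_*(\theta_-)>0$, we can fix a smooth function $\psi$ on $\bT^2$ with
\[
\psi<\psi_*\ \text{ everywhere},\qquad\bar\psi(\theta_-)>0 .
\]
Let $K_0=(\|\partial_x\omega\|_\infty+1)/(\lambda-1)$. We measure a vector $u=(a,b)$ based at $p$ by
\[
\|u\|_p=K_0|a-s_*(p)b|+|b|/\ve .
\]

\begin{lem}\label{lem:norm}
There is $\eta>0$ such that, for all $p$ and $u$, the vector $u'=d_pF\,u$ satisfies
\[
\|u\|_p\le e^{-\ve\psi(p)}\big(\|u'\|_{Fp}-\eta|u'|\big).
\]
\end{lem}
\begin{proof}
Write $u'=(a',b')$, $r=a-s_*(p)b$ and $r'=a'-s_*(Fp)b'$. By~\eqref{eq:slope} and the uniform continuity of $s_*$,
\[
b'=(1+\ve\psi_*(p))b+\ve\partial_x\omega(p)r,\qquad r'=\partial_xf(p)r+o(1)|u| .
\]
Also $e^{\ve\psi(p)}\|u\|_p=K_0|r|+(\vei+\psi(p))|b|+\cO(\ve)|u|$. By the choice of $K_0$,
\[
\|u'\|_{Fp}-e^{\ve\psi(p)}\|u\|_p\ge|r|+(\psi_*-\psi)(p)|b|-o(1)|u|\ge\const|u|\ge\const|u'|.\qedhere
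\]
\end{proof}

The size of a vector pulled back from time $n$ to time $k\le n$ is therefore governed by
\[
\Upsilon_{k,n}(p)=\exp\Big(-\ve\sum_{j=k}^{n-1}\psi(p_j)\Big).
\]

\subsection{Second differences of the Jacobian}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:second}
There is $t_0\in(0,1)$ with the following property. Let $n\ge1$, $p\in\bR^2$ and $T\ge\max_{0\le k\le n}\Upsilon_{k,n}(p)$. Let $v$ be a horizontal or vertical vector, and suppose that $t=|v|_\ve$ satisfies
\begin{equation}\label{eq:small}
t\le t_0,\qquad\sqrt\ve\,Tt\le t_0 .
\end{equation}
Then the points $p^\pm=F^{-n}(p_n\pm v)$ satisfy
\[
|p^\pm-p|_\ve\le\Const\Upsilon_{0,n}(p)\,t,\qquad
\Big|\log\frac{J_n(p^+)J_n(p^-)}{J_n(p)^2}\Big|\le\Const(Tt+T^2t^2).
\]
\end{lem}
\begin{proof}
Write $\Upsilon_k=\Upsilon_{k,n}(p)$, $v_k^\pm=F^kp^\pm-p_k$ and $e_k=v_k^++v_k^-$. Thus $v_n^\pm=\pm v$ and $e_n=0$. Vectors with index $k$ are measured in $\|\cdot\|_{p_k}$, and $\|v\|$ means $\|v\|_{p_n}$. We have
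\begin{equation}\label{eq:v}
\ve\|v\|\le\Const\min\{|v|,\sqrt\ve\,t\},\qquad|v|\,\|v\|\le\Const t^2 ,
\end{equation}
the second bound because $v$ is parallel to an axis.

The map $F^{-1}$ has bounded first and second derivatives. Its second component is $\theta-\ve\,\omega\circ F^{-1}$, whose second derivatives are $\cO(\ve)$. By Taylor's formula,
\[
v_k^\pm=(d_{p_k}F)^{-1}v_{k+1}^\pm+E_k^\pm,\qquad\|E_k^\pm\|\le\Const|v_{k+1}^\pm|^2 .
\]
Apply Lemma~\ref{lem:norm}, divide by $\Upsilon_k=e^{-\ve\psi(p_k)}\Upsilon_{k+1}$, and sum. Do the same for $e_k$, which obeys the same recursion with error $E_k^++E_k^-$. Writing $q_j=|v_j^+|^2+|v_j^-|^2$, we find a constant $C_0$ such that, for $0\le k\le n$,
\begin{align}
\frac{\|v_k^\pm\|}{\Upsilon_k}+\eta\sum_{j=k+1}^n\frac{|v_j^\pm|}{\Upsilon_j}&\le\|v\|+C_0\sum_{j=k+1}^n\frac{|v_j^\pm|^2}{\Upsilon_j},\label{eq:tel1}\\
\eta\sum_{j=1}^n\frac{|e_j|}{\Upsilon_j}&\le C_0\sum_{j=1}^n\frac{q_j}{\Upsilon_j}.\label{eq:tel2}
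\end{align}

\emph{First differences.} Fix a sign and write $v_k^\pm=(a_k,b_k)$. We show by downward induction that $|v_k^\pm|\le\eta/(2C_0)$ for all $k$. This holds for $k=n$ if $t_0$ is small. If it holds for all indices larger than $k$, then~\eqref{eq:tel1} gives
\begin{equation}\label{eq:absorbed}
\frac{\|v_i^\pm\|}{\Upsilon_i}+\frac\eta2\sum_{j=i+1}^n\frac{|v_j^\pm|}{\Upsilon_j}\le\|v\|\qquad(k\le i\le n).
\end{equation}
In particular $|b_i|\le\ve\Upsilon_i\|v\|$ for these $i$. The upper left entry of $dF^{-1}$ has modulus at most $\lambda^{-1}$, so $|a_i|\le\lambda^{-1}|a_{i+1}|+\Const|b_{i+1}|$. Since $\Upsilon_i\le\lambda^{(i-k)/2}\Upsilon_k$ for $i\ge k$, summing a geometric series yields
\begin{equation}\label{eq:first-diff}
|v_k^\pm|\le\lambda^{-(n-k)}|v|+\Const\ve\Upsilon_k\|v\| .
\end{equation}
By~\eqref{eq:v} and~\eqref{eq:small} the right side is at most $\Const t_0$. This closes the induction for small $t_0$.

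As $\lambda^{-(n-k)}\le\Upsilon_k$, it follows from~\eqref{eq:first-diff} and~\eqref{eq:v} that $|v_k^\pm|\le\Const\Upsilon_k|v|$ for all $k$. Also $|b_0|/\sqrt\ve\le\sqrt\ve\,\Upsilon_0\|v\|\le\Const\Upsilon_0t$. This proves the first assertion.

\emph{Second differences.} Combining $|v_j^\pm|\le\Const T|v|$ with~\eqref{eq:absorbed} and~\eqref{eq:v}, we get
\[
\sum_{j=1}^n\frac{q_j}{\Upsilon_j}\le\Const T|v|\,\|v\|\le\Const Tt^2 .
\]
By~\eqref{eq:tel2} and $\Upsilon_j\le T$, we conclude that $\sum_{j=1}^n(|e_j|+q_j)\le\Const T^2t^2$. The logarithm to be estimated equals
\[
\sum_{j=0}^{n-1}\big[\log J_1(p_j+v_j^+)+\log J_1(p_j+v_j^-)-2\log J_1(p_j)\big].
\]
The function $\log J_1$ is bounded in $\cC^2$. Hence the term $j=0$ is $\cO(|v_0^+|+|v_0^-|)=\cO(Tt)$, and each other term is $\cO(|e_j|+q_j)$.
\end{proof}

\section{Standard pairs}\label{sec:pairs}

Let $M\ge e$ and let $h$ be a positive probability density on $\bT^2$ such that
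\begin{equation}\label{eq:loglip}
|\log h(p+v)-\log h(p)|\le M|v|_\ve\qquad\text{for all }p,v .
\end{equation}
We write $\bP$ and $\bE$ for probability and expectation when $p_0$ has density $h$.

Let $l$ be an integer with $\lambda^l\ge M$. As $x_0$ goes once around a horizontal circle, starting from $0$, the lifted coordinate $x_l$ increases by an integer. Cut each horizontal circle into arcs on which $x_l$ sweeps out an interval of length one. We call these arcs \emph{$l$-pieces}, and write $\bE_\Pi$ for the conditional expectation on a piece $\Pi$.

On $\Pi$, the variable $z=x_l$ ranges over a unit interval $I$, with a density $\rho_\Pi$ proportional to $h/x_l'$. Let $\vartheta$ be the value of $\theta_l$ at some point of $\Pi$. By Lemma~\ref{lem:unstable},
\[
\theta_l=\vartheta+\ve\phi(z),\qquad\|\phi\|_{\Lip}\le\Const,\qquad\|\log\rho_\Pi\|_{\Lip}\le\Const .
\]
In other words, the image of a piece under $F^l$ is a standard pair. We follow it for a further
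\[
m=\lceil(\log\ve)^2\rceil
\]
steps. Note that $m\tau^m=\cO(\ve)$ and $\sqrt\ve\,m^3=o(1)$.

\begin{lem}\label{lem:moments}
Let $\Pi$ be an $l$-piece, where $\lambda^l\ge M$, and let $n=l+m$. Then $\bE_\Pi A(p_n)=\bar A(\vartheta)+\cO(\ve m^2)$ for $A\in\{\omega,\psi\}$, and
\[
\bE_\Pi\Big[\omega(p_n)\Big(\frac{\theta_n-\vartheta}\ve+\frac{\omega(p_n)}2\Big)\Big]=\frac{\sigma^2(\vartheta)}2+\cO\big(m|\bar\omega(\vartheta)|+\ve m^3\big).
\]
\end{lem}
\begin{proof}
Lift $f_\vartheta$ to a diffeomorphism of $\bR$, and put $y=f_\vartheta^{-m}(x_n)$ and $y_j=f_\vartheta^j(y)$. For $0\le j\le m$ we have $|\theta_{l+j}-\vartheta|\le\Const\ve m$, hence $|x_{l+j+1}-f_\vartheta(x_{l+j})|\le\Const\ve m$. Since $y_m=x_n$ and $f_\vartheta^{-1}$ is a contraction,
\[
|p_{l+j}-(y_j,\vartheta)|\le\Const\ve m\qquad(0\le j\le m).
\]
In particular $|y-z|\le\Const\ve m$. By Lemma~\ref{lem:unstable},
\[
\frac{dy}{dz}=\prod_{j=0}^{m-1}\frac{x_{l+j+1}'/x_{l+j}'}{f_\vartheta'(y_j)}=1+\cO(\ve m^2).
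\]
So the law of $y$ is within $\cO(\ve m^2)$ of $\rho_\Pi(y)\,dy$ in total variation. Regarded as a function on $\bT$, the density $\rho_\Pi$ has $\BV$ norm at most $\Const$. The first claim now follows from (E1).

For the second claim, note that $(\theta_n-\vartheta)/\ve=\phi(z)+\sum_{j<m}\omega(p_{l+j})=\cO(m)$. Extend $\phi$ to $\bR$ with the same Lipschitz norm, and write $\hat\omega=\hat\omega_\vartheta$. Replacing $p_{l+j}$ by $(y_j,\vartheta)$, $z$ by $y$, and the law of $y$ by $\rho_\Pi$ changes the expectation by $\cO(\ve m^3)$. Replacing $\omega(\cdot,\vartheta)$ by $\hat\omega$ changes it by $\cO(m|\bar\omega(\vartheta)|)$. We are left with
\[
\int_I\hat\omega(y_m)\Big(\phi(y)+\sum_{j=0}^{m-1}\hat\omega(y_j)+\frac{\hat\omega(y_m)}2\Big)\rho_\Pi(y)\,dy .
\]
By (E1), the term containing $\phi$ is $\cO(\tau^m)$. Using (E1) twice, we get for $j\le m$
\[
\int_I\hat\omega(y_m)\hat\omega(y_j)\rho_\Pi
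=\int\hat\omega\,L_\vartheta^{m-j}\big(\hat\omega\,L_\vartheta^j\rho_\Pi\big)
=\int\hat\omega\cdot\hat\omega\circ f_\vartheta^{m-j}\rho_\vartheta+\cO(\tau^m).
\]
The total is therefore $\sigma^2(\vartheta)/2+\cO(m\tau^m)$.
\end{proof}

\section{Averaged motion and a Lyapunov function}\label{sec:avg}

Lemma~\ref{lem:moments} says that, on average, $\theta$ moves like a diffusion with generator
\[
\cG V=\bar\omega V'+\tfrac12\ve\sigma^2V'' .
\]
A single Lyapunov function for $\cG$ will give the escape from the source, the concentration at the sink and the expansion along the centre.

\begin{lem}\label{lem:V}
There are a constant $\gamma\in(0,1]$ with $\gamma\|\psi\|_\infty\le1$ and, for each small $\ve$, a smooth function $V:\bT\to[1,\infty)$ such that:
\begin{enumerate}
\item $\const\vei\operatorname{dist}(\theta,\theta_-)^2\le V(\theta)\le\Const\ve^{-2}$;
\item $|V^{(j)}|\le\Const\ve^{-j/2}V$ for $j=1,2,3$, and $|\bar\omega V''|\le\Const\ve^{-1/2}V$;
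\item $\cG V\le-\const V+\Const$ and $\cG V-\gamma\bar\psi V\le-\const V$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a smooth $H:\bT\to[0,1]$ whose only critical points are a nondegenerate minimum $H(\theta_-)=0$ and a nondegenerate maximum $H(\theta_+)=1$. The functions $\bar\omega$ and $H'$ have the same simple zeros and opposite signs. Hence $\bar\omega H'\le-c_0H'^2$ for some $c_0>0$, and both $\bar\omega^2$ and $H'^2$ are comparable to $H(1-H)$. Let $R_+=2\max\sigma^2/c_0>0$. With $R_-\ge1$ to be chosen, set
\[
D=1-H+R_+\ve,\qquad W=\frac H{\ve D}=\frac1\ve\Big(\frac{1+R_+\ve}D-1\Big),\qquad V=R_-+W .
\]
Part (a) is immediate.

Where $H\le1/2$, the function $D$ is comparable to $1$. There $|W'|+|\bar\omega W''|\le\Const\sqrt H/\ve$ and $|W''|+|W'''|\le\Const/\ve$, while $V\ge\max\{1,\sqrt{H/\ve}\}$. Where $H\ge1/2$, we have $|H'|+|\bar\omega|\le\Const\sqrt D$, so $|W^{(j)}|\le\Const D^{-j/2}W$ and $|\bar\omega W''|\le\Const D^{-1/2}W$, while $D\ge R_+\ve$. Part (b) follows in both regions.

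For (c) we compute, using $D\ge R_+\ve$ and the choice of $R_+$,
\[
\frac{\ve D^2}{1+R_+\ve}\,\cG V=\bar\omega H'+\frac{\ve\sigma^2H'^2}D+\frac{\ve\sigma^2H''}2\le-\frac{c_0}2H'^2+\frac{\ve\sigma^2H''}2 .
\]
By (E2) we have $\sigma^2(\theta_+)>0$, so $\sigma^2H''\le-\const$ on a fixed neighbourhood of $\theta_+$. There the right side is at most $-\const D$. Elsewhere $D$ is comparable to $1$, and the right side is at most $-\const H+\Const\ve$. Hence
\[
\cG V\le-c'W+C'
\]
everywhere, with $c',C'>0$ independent of $R_-$. This gives the first inequality in (c).

Choose $\gamma\in(0,1]$ with $\gamma\|\psi\|_\infty\le\min\{1,c'/2\}$, and a neighbourhood $U$ of $\theta_-$ on which $\bar\psi\ge\psi_0$ for some $\psi_0>0$. Take $R_-=1+2C'/(\gamma\psi_0)$. On $U$,
\[
\cG V-\gamma\bar\psi V\le C'-\gamma\psi_0V\le-\tfrac12\gamma\psi_0V .
\]
Outside $U$ we have $V\ge\const\vei$, so for small $\ve$
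\[
\cG V-\gamma\bar\psi V\le-\tfrac12c'V+c'R_-+C'\le-\tfrac14c'V .\qedhere
\]
\end{proof}

We regard $V$ also as a function on $\bT^2$. By (b), there is a constant $C_V$ such that
\begin{equation}\label{eq:Vslow}
V(p+v)\le e^{C_V|v|_\ve}V(p).
\end{equation}

\begin{mydef}
For $M\ge e$, let $\cD_M$ be the set of positive probability densities $h$ on $\bT^2$ that satisfy~\eqref{eq:loglip} and $\int Vh\le M$.
\end{mydef}

\begin{prp}\label{prp:drift}
There is $K>0$ such that, if $h\in\cD_M$ and $n\ge K\vei\log M$, then
\[
\bE V(\theta_n)\le\Const,\qquad\bP(\Theta_n>T)\le\Const T^{-\gamma}\quad\text{for all }T>0,
\]
where $\Theta_n=\max\{M\Upsilon_{0,n},\Upsilon_{1,n},\dots,\Upsilon_{n,n}\}$.
\end{prp}
\begin{proof}
Define $\Xi_0=M$ and $\Xi_{n+1}=e^{-\gamma\ve\psi(p_n)}\Xi_n+\ve$. Since $\gamma\|\psi\|_\infty\le1$ and $e^{-\ve}+\ve\ge1$, we have $\Xi_n\ge1$ for all $n$. Also $\Xi_n\ge\Upsilon_{k,n}^\gamma\Xi_k$ for $k\le n$, so $\Theta_n^\gamma\le\Xi_n$. Write $V_n=V(\theta_n)\ge1$. By Markov's inequality, it suffices to bound
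\[
u_n=\bE V_n\qquad\text{and}\qquad\tilde u_n=\bE(\Xi_nV_n).
\]

Let $n\ge n_0:=m+\lceil\log M/\log\lambda\rceil$, and condition on an $l$-piece $\Pi$ with $l=n-m$. By~\eqref{eq:Vslow}, $V=(1+o(1))V(\vartheta)$ within distance $\Const\ve m$ of $\vartheta$. Expand $V'$ around $\vartheta$ and integrate from $\theta_n$ to $\theta_{n+1}$. By Lemma~\ref{lem:V}(b),
\begin{multline*}
V_{n+1}-V_n=\ve V'(\vartheta)\omega(p_n)+\ve^2V''(\vartheta)\,\omega(p_n)\Big(\frac{\theta_n-\vartheta}\ve+\frac{\omega(p_n)}2\Big)\\
+\cO(\ve^{3/2}m^2)V(\vartheta).
\end{multline*}
Now apply Lemma~\ref{lem:moments}. By Lemma~\ref{lem:V}(b) again, each resulting error is $\cO(\ve^{3/2}m^3)V(\vartheta)$. Therefore
\begin{equation}\label{eq:generator}
\bE_\Pi(V_{n+1}-V_n)=\ve\,\cG V(\vartheta)+o(\ve)V(\vartheta).
\end{equation}

Next, $\Xi_{n+1}V_{n+1}=\Xi_nV_n+\Xi_nX+\ve V_{n+1}$, where
\[
X=e^{-\gamma\ve\psi(p_n)}V_{n+1}-V_n=V_{n+1}-V_n-\gamma\ve\psi(p_n)V(\vartheta)+o(\ve)V(\vartheta).
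\]
We have $|X|\le\Const\sqrt\ve\,V(\vartheta)$. By~\eqref{eq:generator}, Lemma~\ref{lem:moments} and Lemma~\ref{lem:V}(c),
\[
\bE_\Pi X=\ve(\cG V-\gamma\bar\psi V)(\vartheta)+o(\ve)V(\vartheta)\le-\const\ve V(\vartheta).
\]
For $j\le l$, the set $F^j\Pi$ has diameter $\cO(\lambda^{-(l-j)})$ by Lemma~\ref{lem:unstable}. So each $\Upsilon_{k,n}$ is constant on $\Pi$ up to a factor $1+\cO(\ve m)$, and the same is true of $\Xi_n=M\Upsilon_{0,n}^\gamma+\ve\sum_{k=1}^n\Upsilon_{k,n}^\gamma$. Since $\ve m\sqrt\ve=o(\ve)$, we obtain $\bE_\Pi(\Xi_nX)\le-\const\ve\,\bE_\Pi(\Xi_nV_n)$.

Average this bound and~\eqref{eq:generator} over the pieces, using Lemma~\ref{lem:V}(c). We find a constant $c>0$ such that, for $n\ge n_0$,
\[
u_{n+1}\le(1-c\ve)u_n+\Const\ve,\qquad\tilde u_{n+1}\le(1-c\ve)\tilde u_n+2\ve u_n .
\]
Hence $Y_n=u_n+c\tilde u_n/4$ satisfies $Y_{n+1}\le(1-c\ve/2)Y_n+\Const\ve$ for $n\ge n_0$.

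For earlier times, \eqref{eq:Vslow} gives the crude bound $Y_{n+1}\le e^{\Const\sqrt\ve}Y_n$. As $Y_0\le\Const M^2$, it follows that $Y_{n_0}\le\Const M^3$. If $K$ is large and $n\ge K\vei\log M$, then $n\ge2n_0$ and
\[
Y_n\le\Const M^3e^{-c\ve n/4}+\Const\le\Const .\qedhere
\]
\end{proof}

\section{Coupling}\label{sec:coupling}

The following statement says that a fixed fraction of the difference of two densities cancels, and that the remainder is irregular only with small weight.

\begin{thm}[Coupling]\label{thm:coupling}
There are constants $\Lambda\ge e$, $\kappa\in(0,1)$ and $w_1,w_2,\ldots>0$ with $\sum_iw_i\kappa^{-i}\le1$ such that the following holds with $N=\lceil K\vei\log\Lambda\rceil$. For all $j\ge1$ and $h,h'\in\cD_{\Lambda^j}$ there are $h_i,h_i'\in\cD_{\Lambda^i}$ such that, in $L^1$,
\[
\cL^{jN}(h-h')=\sum_{i\ge1}w_i(h_i-h_i').
\]
\end{thm}

We prove this in Sections~\ref{sec:overlap} and~\ref{sec:renewal}, after deducing our result from it.

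\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\[
\|\cL^{kN}(h-h')\|_1\le2\kappa^{k-j}\qquad\text{for all }k\ge0,\ j\ge1,\ h,h'\in\cD_{\Lambda^j}.
\]
This is trivial for $k\le j$. For $k>j$, Theorem~\ref{thm:coupling} and induction on $k$ bound the left side by $\sum_i2w_i\kappa^{k-j-i}\le2\kappa^{k-j}$.

By Lemma~\ref{lem:V}(a), every probability density whose logarithm has Lipschitz constant at most $\Const$ belongs to $\cD_{\Lambda^j}$ for some $j\le\Const\log\vei$. For two such densities, and all $n\geq0$, the claim gives
\begin{equation}\label{eq:memory}
\|\cL^n(h-h')\|_1\le\ve^{-\Const}e^{-\const\ve n}.
\end{equation}
Take $h=\cL1$ and $h'=1$, and sum over $n$. We see that $\cL^n1$ converges in $L^1$ to an invariant probability density $h_\ve$, with a bound of the same form. Let $\nu_\ve=h_\ve\Leb$.

Let $A$ be real with $\|A\|_{\Lip}\le1$. Then $A=(2+\Leb(A))h-2$, where the density $h=(A+2)/(2+\Leb(A))$ has a uniformly Lipschitz logarithm. By~\eqref{eq:memory} and the trivial bound,
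\begin{equation}\label{eq:L1}
\|\cL^nA-\Leb(A)h_\ve\|_1\le\min\{2,\ \ve^{-C_3}e^{-C_2\ve n}\}
\end{equation}
for suitable $C_2,C_3>0$. Use $\min\{a,b\}\le a^{1-\delta}b^\delta$ with $\delta=1/\log\vei$. The right side of~\eqref{eq:L1} is then at most $2e^{C_3}e^{-C_2\ve n/\log\vei}$. Integrating against $B$ proves~\eqref{eq:decay}.

Lipschitz functions are dense in $L^1$, so $\cL^nu\to\Leb(u)h_\ve$ in $L^1$ for every $u\in L^1$. In particular $\nu_\ve$ is mixing. By Birkhoff's theorem its basin $\mathcal B$ has $\nu_\ve(\mathcal B)=1$. Since $F^{-1}\mathcal B=\mathcal B$,
\[
\Leb(\mathcal B)=\int_{\mathcal B}\cL^n1\longrightarrow\nu_\ve(\mathcal B)=1 .
\]
Thus $\nu_\ve$ is physical. Basins of distinct measures are disjoint, so no other measure is.
\end{proof}

\subsection{Proof of the Coupling Theorem: smoothing and overlap}\label{sec:overlap}

\begin{prp}\label{prp:overlap}
There are $C_*\ge1$, $\alpha\in(0,1)$ and $c_*\in(0,1/2)$ such that, for all $h,h'\in\cD_M$ and $n\ge K\vei\log M$:
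\begin{enumerate}
\item $\int V\cL^nh\le C_*$;
\item $\|\cL^nh(\cdot+v)-\cL^nh\|_1\le C_*|v|_\ve^\alpha$ for all $v\in\bR^2$;
\item $\|\cL^nh-\cL^nh'\|_1\le2(1-c_*)$.
\end{enumerate}
\end{prp}
\begin{proof}
Part (a) is contained in Proposition~\ref{prp:drift}. Write $\varphi=\cL^nh$, $\mu=\varphi\Leb$ and $\Phi=h/J_n$. Let $T\ge1$, and let $v$ be a horizontal or vertical vector for which $t=|v|_\ve$ satisfies~\eqref{eq:small}. If $\Theta_n(p)\le T$, then Lemma~\ref{lem:second} and~\eqref{eq:loglip} give $|\log h(p^\pm)-\log h(p)|\le\Const Tt$, and so
\[
\sqrt{\Phi(p^+)\Phi(p^-)}\ge e^{-\Const(Tt+T^2t^2)}\Phi(p).
\]
Here $p\mapsto p^\pm$ is the lift of a diffeomorphism of $\bT^2$, which maps the preimages of a point $q$ under $F^n$ bijectively to those of $q\pm v$. By the Cauchy--Schwarz inequality,
\[
\sqrt{\varphi(q+v)\varphi(q-v)}\ge\sum_{F^np=q}\sqrt{\Phi(p^+)\Phi(p^-)}\ge e^{-\Const(Tt+T^2t^2)}\cL^n(h\mathbf 1_{\{\Theta_n\le T\}})(q).
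\]
Integrate over a measurable set $E\subset\bT^2$. By Proposition~\ref{prp:drift},
\begin{equation}\label{eq:key}
\int_E\sqrt{\varphi(q+v)\varphi(q-v)}\,dq\ge e^{-\Const(Tt+T^2t^2)}\big(\mu(E)-\Const T^{-\gamma}\big).
\end{equation}
Both remaining assertions follow from this inequality.

\emph{Proof of (b).} For $0<t\le t_0$, take $E=\bT^2$ and $T=t^{-1/2}$. Then~\eqref{eq:small} holds, and the right side of~\eqref{eq:key} is at least $1-\Const t^{\gamma/2}$. Any two probability densities satisfy
\[
\|\varphi_1-\varphi_2\|_1^2\le4\big\|\sqrt{\varphi_1}-\sqrt{\varphi_2}\big\|_{L^2}^2=8\Big(1-\int\sqrt{\varphi_1\varphi_2}\Big).
\]
Hence $\|\varphi(\cdot+2v)-\varphi\|_1\le\Const t^{\gamma/4}$. For $t>t_0$ this bound is trivial. Splitting a general vector into its two components proves (b) with $\alpha=\gamma/4$.

\emph{Proof of (c).} The left side of~\eqref{eq:key} is at most $\sqrt{\mu(E+v)}$, again by Cauchy--Schwarz. Given $\delta>0$, choose $T$ so that the term $\Const T^{-\gamma}$ is at most $\delta/2$. We obtain $\delta'>0$, depending only on $\delta$, such that for $\ve$ small in terms of $\delta$
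\begin{equation}\label{eq:shift}
\mu(E)\ge\delta\quad\Longrightarrow\quad\mu(E+v)\ge\delta'
\end{equation}
for every $E$ and every horizontal or vertical $v$ with $|v|_\ve\le t_0$.

By (a) and Lemma~\ref{lem:V}(a), there is a constant $R$ such that $\mu(Q)\ge1/2$, where
\[
Q=\bT\times[\theta_--R\sqrt\ve,\ \theta_-+R\sqrt\ve].
\]
Suppose that $\Leb(E\cap Q)\ge\Leb(Q)/2$, and let $Q'=[-\frac12,\frac12]\times[-2R\sqrt\ve,2R\sqrt\ve]$. For each $q\in Q$, the vectors $v$ with $q+v\in E$ fill at least a quarter of $Q'$. So the average of $\mu(E-v)$ over $v\in Q'$ is at least $1/8$, and $\mu(E-v)\ge1/8$ for some $v\in Q'$. This $v$ is a sum of at most $\Const$ horizontal or vertical vectors of $|\cdot|_\ve$-length at most $t_0$. Applying~\eqref{eq:shift} that bounded number of times gives $\mu(E)\ge c_*$, for a constant $c_*\in(0,1/2)$.

The same conclusion holds for $\mu'=\cL^nh'\Leb$. Now let $E=\{\cL^nh\le\cL^nh'\}$. Either $E$ or its complement fills at least half of $Q$, so
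\[
\int\min\{\cL^nh,\cL^nh'\}=\mu(E)+\mu'(\bT^2\setminus E)\ge c_* .
\]
This is (c).
\end{proof}

\subsection{Proof of the Coupling Theorem: decomposition into scales}\label{sec:renewal}

Fix $\kappa\in(1-c_*,1)$. Put $w_1=1-c_*$ and $w_i=\xi^{i-1}$ for $i\ge2$, where $\xi\in(0,1)$ is so small that $\sum_iw_i\kappa^{-i}\le1$. Then fix
\[
\Lambda=\max\big\{4C_V,\ 10C_*,\ 3/\xi,\ (2C_*/\xi)^{1/\alpha}\big\}.
\]
Let $S_i$ act on functions on $\bT^2$ by convolution with the probability density
\[
k_i(v)=\frac{\Lambda^{2i}}{4\sqrt\ve}\,e^{-\Lambda^i|v|_\ve},\qquad v\in\bR^2 .
\]
These operators commute, preserve integrals and do not increase the $L^1$ norm. We have $\int k_i|v|_\ve\,dv=2\Lambda^{-i}$ and $\int k_i\,e^{C_V|v|_\ve}dv=(1-C_V\Lambda^{-i})^{-2}\le2$. By~\eqref{eq:Vslow}, it follows that $\int V|S_iu|\le2\int V|u|$. Since $k_i$ satisfies~\eqref{eq:loglip} with $M=\Lambda^i$, so does any mixture of its translates. Therefore
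\begin{equation}\label{eq:mollify}
S_iu\in\cD_{\Lambda^i}\quad\text{for every probability density $u$ with }\int Vu\le\Lambda^i/2 .
\end{equation}

Let $h,h'\in\cD_{\Lambda^j}$. Proposition~\ref{prp:overlap} applies with $M=\Lambda^j$ and $n=jN$. Define
\[
\Delta_0=\cL^{n}(h-h'),\qquad\Delta_i=(1-S_i)\Delta_{i-1}\quad(i\ge1).
\]
Each $\Delta_i$ has zero integral. By part (c) of the proposition, $\|\Delta_0\|_1\le2w_1$. By part (b) and Jensen's inequality, $\|(1-S_i)\Delta_0\|_1\le2C_*(2\Lambda^{-i})^\alpha$. Since the operators commute, for $i\ge1$
\[
\|\Delta_i\|_1\le2^{i-1}\|(1-S_i)\Delta_0\|_1\le2^{i+1}C_*\Lambda^{-\alpha i}\le2\xi^i=2w_{i+1}.
\]
In particular $\Delta_i\to0$, so $\Delta_0=\sum_{i\ge1}S_i\Delta_{i-1}$ in $L^1$. By part (a), we also have $\int V|\Delta_i|\le2C_*3^i$.

The positive and negative parts of $\Delta_{i-1}$ have equal mass, at most $w_i$. We complete them to probability densities by setting
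\[
u_i^\pm=\frac{\max\{\pm\Delta_{i-1},0\}}{w_i}+\Big(1-\frac{\|\Delta_{i-1}\|_1}{2w_i}\Big)\cL^nh .
\]
Then $\Delta_{i-1}=w_i(u_i^+-u_i^-)$. As $w_i\ge\xi^{i-1}/2$,
\[
\int Vu_i^\pm\le\frac{2C_*3^{i-1}}{w_i}+C_*\le5C_*(3/\xi)^{i-1}\le\Lambda^i/2 .
\]
By~\eqref{eq:mollify}, the densities $h_i=S_iu_i^+$ and $h_i'=S_iu_i^-$ belong to $\cD_{\Lambda^i}$, and $\Delta_0=\sum_iw_i(h_i-h_i')$. This proves Theorem~\ref{thm:coupling}.\qed

\section{Conclusions}\label{sec:concl}

Each of the two special hypotheses is used for one estimate in Lemma~\ref{lem:V}(c). Nondegeneracy at $\theta_+$ supplies the noise that pushes mass off the source. The mostly expanding condition gives the inequality that controls $\Upsilon_{k,n}$. The overlap near the sink requires no separate assumption on the noise, since it comes from Lemma~\ref{lem:second}.

The argument also locates the logarithm in the rate. One round of coupling takes only $\cO(\vei)$ steps. Lebesgue measure, however, belongs to $\cD_M$ only when $M$ is at least a power of $\vei$, which causes a single initial delay of order $\vei\log\vei$. The first bound in~\eqref{eq:decay} absorbs this delay into the exponent, and the second absorbs it into the prefactor.

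We have not treated several sinks, or averaged systems without zeros. In the mostly contracting case typical backward orbits separate, so Lemma~\ref{lem:second} gives no useful bound at long times.

\end{document}
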